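\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\Fac}{\mathsf{Fac}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
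\newcommand{\cN}{\mathcal{N}}
\newcommand{\Fl}{\mathcal{F}_{\lambda}}
\newcommand{\lmod}{\text{-}\mathrm{mod}}
\newcommand{\tilt}{\text{-}\mathsf{tilt}}
\newcommand{\udim}{\underline{\dim}\,}

\title{Lifting $\tau$-rigid and rigid modules along Galois coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\B\to\A$ be a Galois $G$-covering of a finite dimensional algebra over an algebraically closed field $\K$. We prove that every $\tau$-rigid $\A$-module is the push-down of a $\B$-module, with no hypothesis on $G$. Hence the push-down functor identifies the support $(G,\tau_\B)$-tilting pairs with all the support $\tau_\A$-tilting pairs. We also determine the groups for which every rigid module lifts: they are those whose non-trivial finitely generated subgroups all admit a non-zero homomorphism to $(\K,+)$. Every module with an open orbit lifts precisely when $G$ is locally indicable. This extends a theorem of Paquette, Prasad and Wehlau on finitely generated free groups and settles two questions that they raised. As an application, simple connectedness is preserved by tilting modules of projective dimension at most one. An example shows that it is not a derived invariant.
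\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\K$ is an algebraically closed field and $\A=\K Q/I$ is a finite dimensional algebra given by a connected bound quiver. A Galois covering $\B\to\A$ with group $G$ comes with a push-down functor $\Fl:\B\lmod\to\A\lmod$ between the categories of finite dimensional left modules. Covering theory \cite{BG} studies $\A$-modules through this functor, so one needs to know which modules it reaches. An $\A$-module is \emph{of the first kind} if each of its indecomposable summands lies in the essential image of $\Fl$, and we write $\A\lmod_1$ for the category of such modules. By work of Green \cite{Green}, the covering amounts to a $G$-grading of $\A$, and the essential image consists of the gradable modules.

The natural candidates for lying in $\A\lmod_1$ are the modules which cannot be deformed. There are three such classes, each contained in the next: the $\tau$-rigid modules of Adachi, Iyama and Reiten \cite{AIR}, for which $\Hom_\A(M,\tau_\A M)=0$; the rigid modules, for which $\Ext^1_\A(M,M)=0$; and the modules whose orbit in the module variety is open.

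An argument of Crawley-Boevey, reported in \cite{LM}, shows that rigid modules are of the first kind when $G=\Z$ in characteristic $0$, and when $G=\Z/p\Z$ in characteristic $p$. See also \cite[Corollary 4.4]{AO} for $G=\Z$. Le Meur \cite{LM} lifted the tilting modules that are joined to $\A$ in the Hasse diagram of tilting modules. Paquette, Prasad and Wehlau \cite{PPW} introduced support $(G,\tau_\B)$-tilting pairs over $\B$. For torsion-free $G$, they showed that $\Fl$ commutes with mutation, so that the pairs in the component of $(\A,0)$ of the mutation quiver lift. A higher version of their theory, for locally support-finite coverings, is given in \cite{AHSV}. The most general lifting result known to us is \cite[Theorem D]{PPW}: if $G$ is finitely generated free, then every rigid module is of the first kind.

Two questions are left open in \cite{PPW}, both for torsion-free $G$. The first, at the end of their Section 4, is whether every component of the mutation quiver of $\A$ comes from $\B$. The second, their Question 1.1, is whether every module with an open orbit is of the first kind. Our first theorem answers the former positively, for all groups.

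\begin{thmx}[see Theorem \ref{thm:tau} and Corollary \ref{cor:poset}]\label{A}
Let $\B\to\A$ be a Galois covering with an arbitrary group $G$. Then every $\tau_\A$-rigid module is of the first kind. The push-down functor induces an isomorphism of posets
\[
s(G,\tau_\B)\tilt\ \xrightarrow{\ \sim\ }\ s\tau_\A\tilt
\]
which identifies the two notions of mutation.
\end{thmx}

For the two larger classes the answer depends on the group, and we determine it exactly. Recall that $G$ is \emph{locally indicable} if each of its non-trivial finitely generated subgroups maps onto $\Z$. Free groups, torsion-free nilpotent groups and, more generally, bi-orderable groups have this property.

\begin{thmx}[see Theorem \ref{thm:groups}]\label{B}
Let $G$ be a group.
\begin{enumerate}
\item Rigid modules are of the first kind for all Galois $G$-coverings if and only if $\Hom(H,(\K,+))\neq0$ for every non-trivial finitely generated subgroup $H$ of $G$.
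\item Modules with an open orbit are of the first kind for all Galois $G$-coverings if and only if $G$ is locally indicable.
\end{enumerate}
\end{thmx}

In characteristic $0$ the two conditions coincide. In characteristic $p$ the first one says that every such $H$ maps onto $\Z/p\Z$. Since there are torsion-free groups which are not locally indicable, \cite[Question 1.1]{PPW} has a negative answer. Example \ref{ex:Higman} gives a rigid module of dimension three which is a counterexample in every characteristic.

An algebra is \emph{simply connected} if it has no connected Galois covering with non-trivial group. It was conjectured in \cite{AMP} that this property passes from $\A$ to the endomorphism algebra of a tilting module. Le Meur \cite{LM} studied the conjecture for tilting modules of any finite projective dimension, and proved it for those joined to $\A$ or to its dual in the Hasse diagram. He also obtained derived invariance for a large class of piecewise hereditary algebras \cite{LM2}. With Theorem \ref{A} we prove the conjecture for classical tilting modules. We also show that it fails in general.

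\begin{thmx}[see Theorem \ref{thm:tilting} and Example \ref{ex:sphere}]\label{C}
If $T$ is a basic tilting $\A$-module of projective dimension at most one, then $\A$ is simply connected if and only if $\End_\A(T)$ is. On the other hand, there is a simply connected algebra with a tilting module of projective dimension three whose endomorphism algebra is not simply connected.
\end{thmx}

We do not know what happens in Theorem \ref{C} for projective dimension two.

The proof of Theorem \ref{A} uses no mutations. We first lift the torsion pair of a support $\tau$-tilting module. For this we use its numerical description, known from \cite{BST,Asai}, and the device of completing partial bijections to permutations, which goes back to M.~Hall \cite{Hall}. We then lift the simple objects of the tilted heart, and finally its projective objects. The proof of Theorem \ref{B} combines Crawley-Boevey's idea with a tower argument of the kind that Howie \cite{Howie} used for locally indicable groups. Iterated abelian coverings were used for quiver representations by Weist \cite{Weist}, and iterated cyclic coverings in \cite{PPW}.

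\section{Preliminaries}

\subsection{Galois coverings and gradings}

An arrow $\alpha$ goes from $t\alpha$ to $h\alpha$, and paths are composed from right to left. A map $d:Q_1\to G$ extends multiplicatively to walks. We call it a \emph{degree function} if $I$ is spanned by \emph{homogeneous relations}, that is, by linear combinations of parallel paths of the same degree. It then defines a quiver $\Gamma$ with vertex set $Q_0\times G$ and arrows
\[
(\alpha,g):(t\alpha,g)\longrightarrow(h\alpha,d(\alpha)g),
\]
and an ideal $J$ generated by the lifts of the homogeneous relations. The group $G$ acts freely through right translations, and $\B=\K\Gamma/J\to\A$ is a Galois $G$-covering.

Every Galois covering of $(Q,I)$ has this form, once a lift of each vertex is chosen \cite{Green}. The same holds for a Galois covering of $\A$ by a locally bounded category, after a suitable choice of the presentation of $\A$. The covering is connected exactly when every element of $G$ is the degree of a closed walk at a fixed vertex.

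\begin{defn}
Let $\Omega$ be a left $G$-set. An \emph{$\Omega$-grading} of an $\A$-module $M$ is a family of decompositions $M(x)=\bigoplus_{\xi\in\Omega}M(x,\xi)$, for $x\in Q_0$, such that $M(\alpha)$ maps $M(t\alpha,\xi)$ into $M(h\alpha,d(\alpha)\xi)$ for all $\alpha$ and $\xi$.
\end{defn}

For $\Omega=G$, a graded module is the same as a $\B$-module, and $\Fl$ forgets the grading.

\subsection{The push-down functor}

We write $N^g$ for the translate of a $\B$-module $N$ by $g\in G$. The functor $\Fl$ is exact and faithful. It preserves simple modules, indecomposable projective modules and minimal projective presentations, and $\Fl\tau_\B N\cong\tau_\A\Fl N$; see \cite[3.2]{BG}. It extends to the bounded derived categories, where it induces isomorphisms
\begin{equation}\label{eq:hom}
\bigoplus_{g\in G}\Hom(X,Y^g)\ \cong\ \Hom(\Fl X,\Fl Y)\ \cong\ \bigoplus_{g\in G}\Hom(X^g,Y)
\end{equation}
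for $X,Y\in D^b(\B\lmod)$. For modules, this is the decomposition of a map into homogeneous components. For complexes, it follows on replacing $X$ by a bounded above complex of finite dimensional projective modules.

\begin{lem}\label{lem:unique}
Let $N,N'\in\B\lmod$ with $N$ indecomposable. If $\Fl N\in\add\Fl N'$, then $N$ is a direct summand of a translate of $N'$.
\end{lem}

\begin{proof}
After replacing $N'$ by a power, we have maps $u:\Fl N\to\Fl N'$ and $v:\Fl N'\to\Fl N$ with $vu=1$. Write them as sums of maps $u_g:N\to N'^g$ and $v_g:N'^g\to N$. Taking the component of degree $1$ gives $1_N=\sum_g v_gu_g$. As $\End(N)$ is local, some $v_gu_g$ is invertible.
\end{proof}

We identify $K_0(\B\lmod)$ and $K_0(\mathsf{proj}\,\B)$ with the free abelian group $\Z^{(\Gamma_0)}$, using the simple and the indecomposable projective modules respectively. In both cases $\Fl$ induces the map $\Z^{(\Gamma_0)}\to\Z^{Q_0}$ which sums over the fibres. This is the quotient map onto the $G$-coinvariants.

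\begin{lem}\label{lem:stab}
If the image of $v\in\Z^{(\Gamma_0)}$ belongs to a basis of $\Z^{Q_0}$, then $v$ has trivial stabiliser in $G$.
\end{lem}

\begin{proof}
Let $g$ fix $v$. Since $v$ is non-zero with finite support and $G$ acts freely on $\Gamma_0$, the element $g$ has finite order $m$. The vector $v$ is constant on the $\langle g\rangle$-orbits, so its image is divisible by $m$. Hence $m=1$.
\end{proof}

\subsection{Facts from $\tau$-tilting theory}\label{ss:tau}

Put $n=|Q_0|$. A \emph{$\tau_\A$-rigid pair} $(M,P)$ consists of a $\tau_\A$-rigid module $M$ and a projective module $P$ with $\Hom(P,M)=0$. It is a \emph{support $\tau_\A$-tilting pair} if $M$ and $P$ have $n$ non-isomorphic indecomposable summands in total. The basic such pairs, up to isomorphism, form the poset $s\tau_\A\tilt$, ordered by inclusion of the classes $\Fac M$.

Let $(M,P)\in s\tau_\A\tilt$, and let $P^{-1}\to P^0$ be a minimal projective presentation of $M$. We use the following results.

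\begin{enumerate}
\item[(T1)] The classes $\Fac M$ and $M^\perp=\{V\mid\Hom(M,V)=0\}$ form a torsion pair. Moreover, $V\in\Fac M$ if and only if $\Hom(V,\tau_\A M)=0=\Hom(P,V)$ \cite[Corollary 2.13]{AIR}.
\item[(T2)] For every $V\in\A\lmod$, by \cite[Proposition 2.4]{AIR},
\[
\dim\Hom(P^0,V)-\dim\Hom(P^{-1},V)=\dim\Hom(M,V)-\dim\Hom(V,\tau_\A M).
\]
\item[(T3)] Every indecomposable $\tau_\A$-rigid module is a summand of $M$ for some such pair. Its $g$-vector, which is the class in $K_0(\mathsf{proj}\,\A)$ of its minimal projective presentation, belongs to a basis of that group \cite[Theorems 2.10 and 5.1]{AIR}.
\item[(T4)] The complex $T=(P^{-1}\oplus P\to P^0)$, in degrees $-1$ and $0$, is a basic silting complex $T_1\oplus\dots\oplus T_n$. The non-zero $H^0(T_i)$ are the indecomposable summands of $M$ \cite[Theorem 3.2]{AIR}.
\end{enumerate}

Given a torsion pair in an abelian category, consider the complexes $X$ with $H^0X$ torsion, $H^{-1}X$ torsion-free and no other cohomology. They form the heart of a bounded t-structure on the bounded derived category \cite[Proposition I.2.1]{HRS}, which we call the \emph{tilted heart}.

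\begin{enumerate}
\item[(T5)] If $\cH$ is the tilted heart of $(\Fac M,M^\perp)$, then $\Hom(T,-)$ is an equivalence from $\cH$ to the category of finite dimensional right $\End(T)$-modules \cite{HKM}.
\end{enumerate}

We also recall the notions of \cite{PPW}. A $\B$-module $N$ is \emph{$(G,\tau_\B)$-rigid} if $\Hom(N,\tau_\B N^g)=0$ for all $g$. A \emph{$(G,\tau_\B)$-rigid pair} consists of subcategories $\mathcal T\subseteq\B\lmod$ and $\mathcal P\subseteq\mathsf{proj}\,\B$, closed under translates, with $\Hom(\mathcal T,\tau_\B\mathcal T)=0=\Hom(\mathcal P,\mathcal T)$. The pairs having $n$ orbits of indecomposable objects in total are the \emph{support $(G,\tau_\B)$-tilting pairs}. They form the poset $s(G,\tau_\B)\tilt$, ordered by inclusion of the classes $\Fac\mathcal T$. Two distinct such pairs are \emph{mutations} of each other if they contain a common $(G,\tau_\B)$-rigid pair with $n-1$ orbits.

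\subsection{Conventions}

Modules are finite dimensional. Subcategories of modules are full and closed under isomorphisms, finite direct sums and direct summands. Unless stated otherwise, $G$ is an arbitrary group, possibly with torsion, and $\B$ need not be connected.

\section{Torsion pairs via the push-down functor}

Let $V$ be a representation of a finite quiver and let $\theta$ be an integer valued function on the vertices. Put $\theta(V)=\sum_x\theta(x)\dim V(x)$. For subrepresentations $U$ and $W$ we have $\theta(U+W)+\theta(U\cap W)=\theta(U)+\theta(W)$. So among the subrepresentations of $V$ on which $\theta$ attains its maximum there is a largest one. We denote it by $V_\theta$. It is stable under all automorphisms of $V$.

\begin{prop}\label{prop:theta}
Let $N\in\B\lmod$ and $\theta\in\Z^{Q_0}$. Then $(\Fl N)_\theta=\Fl N'$ for a submodule $N'$ of $N$.
\end{prop}

\begin{proof}
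Put $V=\Fl N$, and choose a finite set $E\subseteq G$ with $V(x)=\bigoplus_{g\in E}N(x,g)$ for all $x$. We must show that each $V_\theta(x)$ is stable under the projections onto these summands.

For an arrow $\alpha$, the map $g\mapsto d(\alpha)g$ is injective on the set of $g\in E$ with $d(\alpha)g\in E$. Extend it to a permutation $s_\alpha$ of $E$. Then
\begin{equation}\label{eq:perm}
V(\alpha)\,N(t\alpha,g)\subseteq N(h\alpha,s_\alpha(g))\qquad\text{for all }g\in E,
\end{equation}
because the left side is zero when $d(\alpha)g\notin E$. Let $\Sigma$ be the symmetric group of $E$. Let $\widetilde Q$ be the finite quiver with vertex set $Q_0\times\Sigma$ and arrows $(\alpha,\sigma):(t\alpha,\sigma)\to(h\alpha,s_\alpha\sigma)$. This covering of $Q$ need not be compatible with $I$. That is harmless, since the subrepresentations of $V$ are exactly its $\A$-submodules.

For a subrepresentation $W\subseteq V$, define a representation $\widetilde W$ of $\widetilde Q$ by $\widetilde W(x,\sigma)=W(x)$ and $\widetilde W(\alpha,\sigma)=W(\alpha)$. Put $\widetilde\theta(x,\sigma)=\theta(x)$, so that $\widetilde\theta(\widetilde W)=|\Sigma|\,\theta(W)$. The right translations by $\Sigma$ are automorphisms of $\widetilde Q$ which preserve $\widetilde V$ and $\widetilde\theta$. Hence they preserve $\widetilde V_{\widetilde\theta}$, and so $\widetilde V_{\widetilde\theta}=\widetilde U$ for some subrepresentation $U\subseteq V$. Comparing $\widetilde U$ with the other $\widetilde W$ shows that $U$ maximises $\theta$ and contains every maximiser. Thus $U=V_\theta$.

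Fix $e\in E$ and $c\in\K\setminus\{0,1\}$. Let $\varphi_{(x,\sigma)}$ be the automorphism of $V(x)$ which is multiplication by $c$ on $N(x,\sigma(e))$ and the identity on the other summands. By \eqref{eq:perm}, these maps form an automorphism $\varphi$ of $\widetilde V$, which therefore preserves $\widetilde U$. So $U(x)$ is stable under $(c-1)^{-1}(\varphi_{(x,1)}-1)$, which is the projection onto $N(x,e)$.
\end{proof}

\begin{cor}\label{cor:torsion}
Let $(M,P)\in s\tau_\A\tilt$. Then
\[
\widehat{\mathcal T}=\{N\mid\Fl N\in\Fac M\}\quad\text{and}\quad\widehat{\mathcal Y}=\{N\mid\Fl N\in M^\perp\}
\]
form a torsion pair in $\B\lmod$, and both classes are closed under translates.
\end{cor}

\begin{proof}
Define $\theta$ by $\theta(V)=\dim\Hom(P^0,V)-\dim\Hom(P^{-1}\oplus P,V)$. By (T2),
\[
\theta(V)=\dim\Hom(M,V)-\dim\Hom(V,\tau_\A M)-\dim\Hom(P,V).
\]
By (T1), $\theta$ is positive on the non-zero modules of $\Fac M$ and negative on the non-zero modules of $M^\perp$. Let $tV$ be the torsion submodule of an $\A$-module $V$, and let $W\subseteq V$. We have $W/(W\cap tV)\in M^\perp$ and $tV/(W\cap tV)\in\Fac M$. Therefore
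\[
\theta(W)\le\theta(W\cap tV)\le\theta(tV),
\]
with equality throughout only if $W=tV$. Hence $tV=V_\theta$.

By Proposition \ref{prop:theta}, every $N\in\B\lmod$ now has a submodule $N'\in\widehat{\mathcal T}$ with $N/N'\in\widehat{\mathcal Y}$. Since $\Fl$ is faithful, $\Hom(\widehat{\mathcal T},\widehat{\mathcal Y})=0$. The last assertion holds because $\Fl N^g\cong\Fl N$.
\end{proof}

\section{Lifting support $\tau$-tilting pairs}

Fix $(M,P)\in s\tau_\A\tilt$. Let $\cH\subseteq D^b(\A\lmod)$ and $\widehat\cH\subseteq D^b(\B\lmod)$ be the tilted hearts of $(\Fac M,M^\perp)$ and $(\widehat{\mathcal T},\widehat{\mathcal Y})$. The group $G$ acts on $\widehat\cH$. The functor $\Fl$ commutes with cohomology, so it restricts to an exact functor $\widehat\cH\to\cH$ which kills no non-zero object. By (T5), all objects of $\cH$ have finite length. Hence the same is true in $\widehat\cH$.

\begin{prop}\label{prop:simple}
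Every simple object of $\cH$ is the push-down of a simple object of $\widehat\cH$.
\end{prop}

\begin{proof}
Since $\widehat\cH$ is the heart of a bounded t-structure, there are $G$-equivariant isomorphisms
\[
K_0(\widehat\cH)\cong K_0(D^b(\B\lmod))\cong\Z^{(\Gamma_0)}.
\]
The classes of the simple objects of $\widehat\cH$ form a basis of this group, and $G$ permutes this basis. Representatives of the orbits therefore map to a basis of the coinvariants $\Z^{Q_0}$. So there are exactly $n$ orbits, with representatives $L_1,\dots,L_n$ say. By Lemma \ref{lem:stab}, $L_i^g\not\cong L_i$ for $g\neq1$. Schur's lemma and \eqref{eq:hom} now give
\[
\Hom(\Fl L_i,\Fl L_j)\cong\bigoplus_{g\in G}\Hom(L_i,L_j^g)\cong
\begin{cases}\K&\text{if }i=j,\\0&\text{otherwise.}\end{cases}
\]
Thus the $\Fl L_i$ are pairwise orthogonal bricks in $\cH$. By \cite[1.2]{Ringel}, the objects of $\cH$ filtered by such a family form a subcategory $\mathcal W$ closed under kernels, cokernels and extensions, whose simple objects are the members of the family.

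It follows that the complexes whose cohomology objects with respect to $\cH$ all lie in $\mathcal W$ form a triangulated subcategory $\mathcal D$ of $D^b(\A\lmod)$. Every object of $D^b(\B\lmod)$ is an iterated extension of shifts of the $L_i^g$, so its push-down lies in $\mathcal D$. In particular, $\mathcal D$ contains all simple $\A$-modules. Hence $\mathcal D=D^b(\A\lmod)$ and $\mathcal W=\cH$.
\end{proof}

\begin{prop}\label{prop:proj}
Every indecomposable projective object $R$ of $\cH$ is the push-down of an object of $\widehat\cH$.
\end{prop}

\begin{proof}
By (T5), $R$ has a simple top. Consider the objects $X\in\widehat\cH$ such that $\Fl X$ is a non-zero quotient of $R$. They exist by Proposition \ref{prop:simple}. Choose one with $\Fl X$ of maximal length, and suppose that the epimorphism $R\to\Fl X$ has a non-zero kernel.

This kernel has a simple quotient $\Fl L$ with $L\in\widehat\cH$. So some quotient of $R$ is an extension of $\Fl X$ by $\Fl L$. The extension does not split, as its middle term has a simple top. Thus $\Hom(\Fl X,\Fl L[1])\neq0$. By \eqref{eq:hom}, there is a morphism $X\to L^g[1]$ with non-zero push-down. It defines an exact sequence $0\to L^g\to X'\to X\to0$ in $\widehat\cH$ whose push-down does not split.

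Lift $R\to\Fl X$ to a morphism $R\to\Fl X'$. If its image met the simple subobject $\Fl L^g$ trivially, then the pushed down sequence would split. So the image contains $\Fl L^g$, and $R\to\Fl X'$ is an epimorphism. This contradicts the choice of $X$.
\end{proof}

We can now prove our first main result.

\begin{thm}\label{thm:tau}
The push-down functor induces a bijection from the $G$-orbits of isomorphism classes of indecomposable $(G,\tau_\B)$-rigid modules to the isomorphism classes of indecomposable $\tau_\A$-rigid modules. Moreover, $G$ acts freely on each of these orbits.
\end{thm}

\begin{proof}
By (T3) and (T4), an indecomposable $\tau_\A$-rigid module has the form $H^0(T_i)$ for a suitable pair $(M,P)$. Let $R_i\in\cH$ be the indecomposable projective object which corresponds to $\Hom(T,T_i)$ under (T5). Then $\Hom(R_i,X)\cong\Hom(T_i,X)$, naturally in $X\in\cH$. Neither $R_i$ nor $T_i$ has cohomology in positive degrees. So for $V\in\Fac M\subseteq\cH$ we get natural isomorphisms
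\[
\Hom_\A(H^0R_i,V)\cong\Hom(R_i,V)\cong\Hom(T_i,V)\cong\Hom_\A(H^0T_i,V).
\]
Both $H^0R_i$ and $H^0T_i$ lie in $\Fac M$, so they are isomorphic by Yoneda's lemma. By Proposition \ref{prop:proj}, $R_i\cong\Fl X$ for some $X$, and then $H^0T_i\cong\Fl(H^0X)$. This proves that every $\tau_\A$-rigid module is of the first kind.

By \eqref{eq:hom} and the isomorphism $\Fl\tau_\B\cong\tau_\A\Fl$, a module $N$ is $(G,\tau_\B)$-rigid if and only if $\Fl N$ is $\tau_\A$-rigid. Let $N$ be such a module, and assume it is indecomposable. By the first paragraph, $\Fl N\cong\bigoplus_j\Fl N_j$ with every $\Fl N_j$ indecomposable. By Lemma \ref{lem:unique}, $N$ is isomorphic to a translate of some $N_j$. So $\Fl N$ is indecomposable. The map in the statement is therefore well defined and surjective, and it is injective by Lemma \ref{lem:unique}.

Finally, suppose that $N^g\cong N$. Then $g$ fixes the class in $K_0(\mathsf{proj}\,\B)$ of the minimal projective presentation of $N$. This class maps to the $g$-vector of $\Fl N$, so $g=1$ by (T3) and Lemma \ref{lem:stab}.
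\end{proof}

\begin{cor}\label{cor:poset}
The push-down functor induces an isomorphism of posets $s(G,\tau_\B)\tilt\to s\tau_\A\tilt$. Two pairs are mutations of each other if and only if their images are.
\end{cor}

\begin{proof}
By \eqref{eq:hom}, the vanishing conditions which define rigid pairs over $\B$ and over $\A$ correspond to each other. So Theorem \ref{thm:tau} gives a bijection between $(G,\tau_\B)$-rigid pairs and basic $\tau_\A$-rigid pairs. It preserves containment and sends the number of orbits to the number of summands. This gives the bijection and the statement on mutations.

By \eqref{eq:hom} again, the sum of the images of all maps $\Fl N\to\Fl N'$ is the push-down of the sum of the images of all maps $N^g\to N'$, for $g\in G$. Hence $N'\in\Fac\mathcal T$ if and only if $\Fl N'\in\Fac\Fl\mathcal T$. So the two orders agree.
\end{proof}

\begin{rmk}\label{rmk:pd}
A rigid module of projective dimension at most one is $\tau_\A$-rigid, so it is of the first kind for every Galois covering. By duality, the same holds for injective dimension at most one. Example \ref{ex:Higman} shows that ``one'' cannot be replaced by ``two''.
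\end{rmk}

\section{Rigid modules and modules with an open orbit}

We write $\rep(\A,\udim M)$ for the variety of $\A$-module structures on the spaces $M(x)$, on which $\prod_x\GL(M(x))$ acts. The orbit of $M$ is open here if and only if it is open in the variety of all modules of total dimension $\dim M$. Indeed, the latter is a disjoint union of homogeneous fibre bundles whose fibres are the former varieties.

Let $M$ be an indecomposable $\A$-module. The \emph{pieces} of an $\Omega$-grading of $M$ are the pairs $v=(x,\xi)$ for which $M_v:=M(x,\xi)$ is non-zero. There are at most $\dim M$ pieces, and $M$ is always graded by the one-point $G$-set. So we can fix a $G$-set $\Omega$ and an $\Omega$-grading of $M$ for which the number of pieces is as large as possible.

Let $\Delta$ be the finite quiver whose vertices are the pieces, with an arrow
\[
a:(t\alpha,\xi)\to(h\alpha,d(\alpha)\xi)
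\]
\emph{over} $\alpha$ whenever $M(\alpha)$ is non-zero on $M(t\alpha,\xi)$. We write $M_a$ for this restriction of $M(\alpha)$. Since $M$ is indecomposable, $\Delta$ is connected. Choose a spanning tree and a base vertex $v_0=(x_0,\xi_0)$. Let $g_v\in G$ be the degree of the walk in the tree from $v_0$ to $v$, so that $v$ has the form $(x,g_v\xi_0)$. For an arrow $a:v\to v'$ over $\alpha$, put
\[
k_a=g_{v'}^{-1}\,d(\alpha)\,g_v .
\]
Then $k_a=1$ for the arrows of the tree. Let $H$ be the subgroup of $G$ generated by the $k_a$. It is finitely generated and it fixes $\xi_0$. Placing $M_v$ in degree $g_vH$ gives a $G/H$-grading of $M$. In particular, $M$ is of the first kind if $H$ is trivial.

The next two lemmas use this notation.

\begin{lem}\label{lem:twist}
Let $R$ be a commutative $\K$-algebra and $\psi:H\to R^\times$ a homomorphism. Replacing each $M_a$ by $\psi(k_a)M_a$ defines an $R\otimes\A$-module structure $M^\psi$ on $R\otimes M$.
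\end{lem}

\begin{proof}
Let $\rho$ be a homogeneous relation of degree $g$ from $x$ to $y$, and let $v=(x,\xi)$ be a piece. A path occurring in $\rho$ which does not lift to a path of $\Delta$ starting at $v$ acts as zero on $M_v$, both in $M$ and in $M^\psi$. If the path does lift, then the lift ends at $v'=(y,g\xi)$, and the product of the $k_a$ along it is $g_{v'}^{-1}gg_v$. This element does not depend on the path. So $\rho$ acts on $R\otimes M_v$ as a scalar multiple of $M(\rho)=0$.
\end{proof}

For a homomorphism $\chi:H\to(\K,+)$ and an arrow $\alpha$ of $Q$, put $D_\chi(\alpha)=\sum_{a\text{ over }\alpha}\chi(k_a)M_a$. This is a linear map $M(t\alpha)\to M(h\alpha)$.

\begin{lem}\label{lem:inner}
Suppose that there are linear maps $\nabla_x\in\End_\K M(x)$ such that
\begin{equation}\label{eq:inner}
D_\chi(\alpha)=\nabla_{h\alpha}M(\alpha)-M(\alpha)\nabla_{t\alpha}\qquad\text{for all }\alpha\in Q_1.
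\end{equation}
Then $\chi=0$.
\end{lem}

\begin{proof}
For a piece $v$ over $x$, let $\nabla_v\in\End_\K M_v$ be the corresponding diagonal block of $\nabla_x$. Let $a:v\to v'$ be an arrow over $\alpha$. The map $M(\alpha)$ sends $M_v$ into $M_{v'}$, and it sends the other summands of $M(t\alpha)$ into other summands of $M(h\alpha)$. So the block of \eqref{eq:inner} from $M_v$ to $M_{v'}$ reads
\[
\nabla_{v'}M_a=M_a\bigl(\nabla_v+\chi(k_a)\bigr).
\]
Let $M_{v,c}$ be the generalised eigenspace of $\nabla_v$ for $c\in\K$. Then $M_a$ maps $M_{v,c}$ into $M_{v',\,c+\chi(k_a)}$.

Let $\Omega'$ be the quotient of $G\times\K$ by the identifications $[gk,c]=[g,c+\chi(k)]$ for $k\in H$, with $G$ acting on the first factor. We have
\[
d(\alpha)[g_v,c]=[g_{v'}k_a,c]=[g_{v'},c+\chi(k_a)].
\]
So placing $M_{v,c}$ in degree $[g_v,c]$ gives an $\Omega'$-grading of $M$. Distinct pairs $(v,c)$ over the same vertex of $Q$ receive distinct degrees, because $H$ fixes $\xi_0$.

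By maximality of the number of pieces, each $\nabla_v$ has a single eigenvalue $c_v$. As $M_a\neq0$, we get $c_{v'}=c_v+\chi(k_a)$ for every arrow $a:v\to v'$. The arrows of the tree show that all the $c_v$ are equal. Hence $\chi(k_a)=0$ for all $a$.
\end{proof}

\begin{prop}\label{prop:tower}
Let $M$ be an indecomposable $\A$-module. There is a finitely generated subgroup $H$ of $G$ such that $M$ has a $G/H$-grading and the following hold.
\begin{enumerate}
\item If $M$ is rigid, then $\Hom(H,(\K,+))=0$.
\item If $M$ has an open orbit, then $\Hom(H,\Z)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
We take the subgroup $H$ constructed above.

(1) Let $\chi:H\to(\K,+)$. Apply Lemma \ref{lem:twist} with $R=\K[\varepsilon]/(\varepsilon^2)$ and $\psi=1+\varepsilon\chi$. We obtain a self-extension of $M$ on which $\alpha$ acts as $M(\alpha)+\varepsilon D_\chi(\alpha)$. It splits, and a splitting $m\mapsto m+\varepsilon\nabla m$ satisfies \eqref{eq:inner}. So $\chi=0$.

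(2) Otherwise there is a surjection $\ell:H\to\Z$. Its composite $\chi$ with $\Z\to\K$ is non-zero. Apply Lemma \ref{lem:twist} with $R=\K[z,z^{-1}]$ and $\psi(k)=z^{\ell(k)}$. We obtain a morphism $\K^\times\to\rep(\A,\udim M)$ which sends $1$ to $M$ and has derivative $D_\chi$ at $1$. It maps a neighbourhood of $1$ into the open orbit $\mathcal O$ of $M$. So $D_\chi$ is tangent to $\mathcal O$.

The linear map sending $\nabla$ to the right side of \eqref{eq:inner} is the differential of the orbit map. Its kernel $\End_\A(M)$ has the same dimension as the stabiliser $\operatorname{Aut}_\A(M)$. So its image has dimension $\dim\mathcal O$, and equals the tangent space of the smooth variety $\mathcal O$ at $M$. Thus \eqref{eq:inner} has a solution, which contradicts Lemma \ref{lem:inner}.
\end{proof}

For the converse we need a family of test algebras. Let $S\neq\{1\}$ be a finite subset of $G$ containing $1$. Let $\A_S$ have vertices $1,2,3$, arrows $a_s:1\to2$ and $b_s:2\to3$ of degree $s$ for each $s\in S$, and the homogeneous relations
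\[
b_sa_t=b_{s'}a_{t'}\qquad\text{whenever }st=s't'.
\]
Let $M_S$ be the module with $\K$ at each vertex, on which every arrow acts as $1$. Let $U(S)$ be the abelian group with generators $[s]$ for $s\in S$, subject to $[1]=0$ and to $[s]+[t]=[s']+[t']$ whenever $st=s't'$.

\begin{lem}\label{lem:test}
The module $M_S$ is indecomposable and is not of the first kind. We have $\Ext^1(M_S,M_S)\cong\Hom(U(S),(\K,+))$. If $U(S)$ is finite, then $M_S$ has an open orbit.
\end{lem}

\begin{proof}
Indecomposability is clear. A $G$-grading would place $M_S(1)$ and $M_S(2)$ in single degrees $g_1$ and $g_2$, with $g_2=sg_1$ for all $s\in S$. This is impossible.

A self-extension is given by letting $a_s$ and $b_s$ act on $\K[\varepsilon]/(\varepsilon^2)$ as $1+\varepsilon f(s)$ and $1+\varepsilon f'(s)$, subject to the relations. It splits exactly when $f$ and $f'$ are constant. So each class has a unique representative with $f(1)=f'(1)=0$. The relations $b_sa_1=b_1a_s$ then give $f=f'$, and the remaining relations say that $f$ defines a homomorphism $U(S)\to\K$.

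The same computation, written multiplicatively, applies to the open subset of $\rep(\A_S,(1,1,1))$ on which no arrow vanishes. It identifies this subset with $(\K^\times)^2\times\Hom(U(S),\K^\times)$. The orbit of $M_S$ is the fibre over the trivial homomorphism, and this fibre is open when $U(S)$ is finite.
\end{proof}

\begin{thm}\label{thm:groups}
Let $G$ be a group.
\begin{enumerate}
\item Rigid modules are of the first kind for all Galois $G$-coverings if and only if $\Hom(H,(\K,+))\neq0$ for every non-trivial finitely generated subgroup $H$ of $G$.
\item Modules with an open orbit are of the first kind for all Galois $G$-coverings if and only if $G$ is locally indicable.
\end{enumerate}
If $G$ is finitely generated, both statements remain true when only connected coverings are considered.
\end{thm}

\begin{proof}
A direct summand of a rigid module is rigid. If $M_1\oplus M_2$ has an open orbit, then so does $M_1$: by the Krull--Schmidt theorem, its orbit is the preimage of the orbit of $M_1\oplus M_2$ under $V\mapsto V\oplus M_2$. So for sufficiency we may assume that the module is indecomposable. The hypothesis on $G$ then forces the subgroup in Proposition \ref{prop:tower} to be trivial.

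For necessity, let $H\neq1$ be a finitely generated subgroup. Choose a finite generating set $S_1$ which contains $1$ and is closed under inversion. Let $S_m$ be the set of products of $m$ elements of $S_1$. The maps $U(S_m)\to U(S_{m+1})$ are surjective, and their direct limit is the abelianisation $H^{\mathrm{ab}}$. Since $U(S_1)$ is a noetherian $\Z$-module, $U(S_m)\cong H^{\mathrm{ab}}$ for large $m$. Take $S=S_m$ for such an $m$. By Lemma \ref{lem:test}, $M_S$ is not of the first kind. It is rigid if $\Hom(H,(\K,+))=0$. It has an open orbit if $H$ does not map onto $\Z$, since $H^{\mathrm{ab}}$ is then finite.

Finally, suppose that $G$ has a finite generating set $Z$ containing $1$. Add to $\A_S$ a vertex $0$ and, for each $z\in Z$, an arrow $0\to1$ of degree $z$, with no new relations. The covering becomes connected. The modules vanishing at $0$ are the $\A_S$-modules, so $M_S$ keeps the properties above.
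\end{proof}

\section{Tilting and simple connectedness}

We apply Theorem \ref{thm:tau} to compare the coverings of two algebras. The covering attached to a tilting module of the first kind in the proof below is due to Le Meur \cite[Section 2]{LM}. Theorem \ref{thm:tau} makes it available for every classical tilting module.

\begin{thm}\label{thm:tilting}
Let $T$ be a basic tilting $\A$-module of projective dimension at most one, and let $G$ be a group. Then $\A$ has a connected Galois $G$-covering if and only if $\End_\A(T)$ has one. In particular, $\A$ is simply connected if and only if $\End_\A(T)$ is.
\end{thm}

\begin{proof}
By the Brenner--Butler theorem, $T$ is a tilting module of projective dimension at most one over $\End_\A(T)$, with endomorphism algebra $\A$. Also, an algebra and its opposite have connected coverings with the same groups. So it suffices to prove one implication.

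Let $\B\to\A$ be a connected Galois $G$-covering. By Theorem \ref{thm:tau}, $T\cong\bigoplus_i\Fl N_i$ with each $\Fl N_i$ indecomposable, and the modules $N_i^g$ are pairwise non-isomorphic. Let $\B'$ be the category with these modules as objects and all $\B$-linear maps as morphisms. By \eqref{eq:hom}, it is locally bounded and $\Fl$ makes it a Galois $G$-covering of $\End_\A(T)$. It remains to show that $\B'$ is connected.

Put $\cN=\add\{N_i^g\}$, and let $P_y$ be the indecomposable projective $\B$-module at a vertex $y$. Only finitely many $N_i^g$ are non-zero at $y$, so there is a left $\cN$-approximation $P_y\to N^0$. By \eqref{eq:hom}, its push-down is a left $\add T$-approximation of a projective module. As $T$ is tilting, such a map is injective with cokernel in $\add T$. By Lemma \ref{lem:unique}, we obtain an exact sequence
\begin{equation}\label{eq:cores}
0\to P_y\to N^0\to N^1\to0\qquad\text{with }N^0,N^1\in\cN .
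\end{equation}

Suppose that the objects of $\B'$ are divided into two families $\cN_1$ and $\cN_2$ with no non-zero maps between them. The map $N^0\to N^1$ is then the direct sum of a map in $\add\cN_1$ and a map in $\add\cN_2$. Since $P_y$ is indecomposable, we may assume that $N^0,N^1\in\add\cN_j$ for one index $j$, which we call the type of $y$.

By \eqref{eq:hom} we have $\Ext^1(\cN,\cN)=0$. So \eqref{eq:cores} shows that $P_y$ has no non-zero map to the other family. Hence the modules of $\cN_j$ are supported on vertices of type $j$. The same is true of $P_y$ when $y$ has type $j$, because $P_y\subseteq N^0$. So no arrow of $\Gamma$ joins vertices of different types. As $\Gamma$ is connected, only one type occurs, and one of the families is empty.
\end{proof}

\section{Examples}

\begin{ex}\label{ex:Higman}
Let $G$ be Higman's group, with generators $x_i$ for $i\in\Z/4\Z$ and relations $x_{i+1}x_i=x_i^2x_{i+1}$. It is non-trivial and torsion-free, being an iterated amalgam of torsion-free groups \cite[I.1.4]{Serre}. Take $S=\{1\}\cup\{x_i,x_i^2\mid i\in\Z/4\Z\}$. In $U(S)$ we have
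\[
[x_i^2]=2[x_i]\qquad\text{and}\qquad[x_{i+1}]+[x_i]=[x_i^2]+[x_{i+1}],
\]
so $U(S)=0$. The covering of $\A_S$ is connected, since $S$ generates $G$. By Lemma \ref{lem:test}, the three-dimensional module $M_S$ is rigid, has an open orbit, and is not of the first kind. This answers \cite[Question 1.1]{PPW} negatively over every algebraically closed field. Note that $\A_S$ has global dimension at most two.
\end{ex}

\begin{ex}
The two parts of Theorem \ref{B} do differ. Let $G$ be the Hantzsche--Wendt group. It is a torsion-free extension of $(\Z/2\Z)^2$ by $\Z^3$, with abelianisation $(\Z/4\Z)^2$. So in every characteristic there is a Galois $G$-covering for which some module with an open orbit fails to lift. In characteristic different from $2$, that module can be chosen rigid. However, the quotients $G/2^m\Z^3$ are finite $2$-groups which separate the elements of $G$, so every non-trivial subgroup maps onto $\Z/2\Z$. Hence in characteristic $2$ all rigid modules lift.
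\end{ex}

\begin{ex}\label{ex:sphere}
We prove the second assertion of Theorem \ref{C}. Let $Y$ be a triangulation of the Poincar\'e homology sphere, and let $C$ be the incidence algebra of its poset of simplices. A $C$-module $V$ has a map $V(z)\to V(z')$ for each inclusion $z\subseteq z'$. The indecomposable projective $P_z$ is $\K$ on the simplices containing $z$, and the indecomposable injective $I_z$ is $\K$ on the faces of $z$. Let $E$ be the constant module $\K$.

Consider the complex with $\bigoplus_{\dim z=i}P_z$ in degree $-i$ and with the simplicial boundary maps. Its value at a simplex $u$ is the chain complex of $u$, so it is a projective resolution of $E$. Thus $\Ext^*(E,E)\cong H^*(Y,\K)$ is $\K$ in degrees $0$ and $3$ and zero otherwise. Apply the Nakayama functor, which replaces $P_z$ by $I_z$. The value of the resulting complex at $u$ is the chain complex of $Y$ relative to the complement of the open star of $u$. Its homology is one-dimensional, spanned by the image of the fundamental class. So the Serre functor of $D^b(C\lmod)$ sends $E$ to $E[3]$, and $E$ is a $3$-spherical object. By \cite[Proposition 2.10]{ST},
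\[
\Phi(X)=\operatorname{cone}\bigl(X\to\operatorname{RHom}(X,E)^*\otimes E\bigr)
\]
defines an autoequivalence of $D^b(C\lmod)$. We have $\Phi(P_z)=E/P_z$, a module of projective dimension three.

Fix a $3$-simplex $y$. Let $\Lambda$ be the one-point extension of $C$ with a new source $\omega$ whose projective $P_\omega$ has radical $E/P_y$. As in \cite{BL}, put $T=P_\omega\oplus\bigoplus_z\Phi(P_z)$. For all $i$,
\[
\Ext^i_\Lambda(\Phi P_z,P_\omega)\cong\Ext^i_C(\Phi P_z,\Phi P_y)\cong\Ext^i_C(P_z,P_y)
\quad\text{and}\quad\Ext^i_\Lambda(P_\omega,\Phi P_z)=0.
\]
So $T$ has no self-extensions in positive degrees. It generates $D^b(\Lambda\lmod)$, because the $\Phi P_z$ generate $D^b(C\lmod)$. Hence $T$ is a tilting module of projective dimension three.

The same formulas show that $\End_\Lambda(T)$ is, up to taking the opposite, the one-point extension of $C$ by the simple module $P_y$. This is the incidence algebra of the poset obtained by adding an element which lies below $y$ only. The order complex of that poset is the barycentric subdivision of $Y$ with one pendant edge. Its universal cover gives a connected Galois covering with group $\pi_1(Y)\neq1$. So $\End_\Lambda(T)$ is not simply connected.

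Now consider any Galois covering of $\Lambda$. The morphism spaces between vertices of $\Lambda$ have dimension at most one. So each non-zero space, from $z$ to $z'$ say, is homogeneous of some degree $\delta(z',z)$, and these degrees multiply along non-zero composites. Choose the lifts of the simplices $z\neq y$ so that $\delta(z,\omega)=1$. For $z\subseteq z'\neq y$ the composite $\omega\to z\to z'$ is non-zero, so $\delta(z',z)=1$. It follows that $\delta(y,z)=\delta(y,z')$ whenever $z\subseteq z'$ are proper faces of $y$. The boundary of $y$ is connected, so these degrees all coincide, and we can choose the lift of $y$ to make them $1$. All degrees are now trivial, so the covering is a disjoint union of copies of $\Lambda$. Thus $\Lambda$ is simply connected.
\end{ex}

\end{document}
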